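# Pipelined shortest paths with zero weights: one label per residue class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Ramachandran gave a deterministic CONGEST algorithm that finds shortest paths of weight at most $\Delta$ and at most $h$ hops from $k$ sources in $2\sqrt{\Delta kh}+k+h$ rounds, with zero-weight edges allowed. In particular, it solves all-pairs shortest paths in $2n\sqrt\Delta+2n$ rounds. We prove these bounds, with the same constants, from two short lemmas. The algorithm is ordinary pipelined Bellman–Ford, except that a node keeps one label for each source and each residue of the path weight modulo an integer $B$. We also show that the hop-bounded statement is false under its most literal reading, and we give a corrected form.

## 1. Introduction

### Model

Let $G$ be a directed graph on $n$ nodes whose edge weights $w$ are non-negative integers of $O(\log n)$ bits. An undirected edge is treated as two opposite edges. There is a set of $k\ge1$ sources.

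Each node has an $O(\log n)$-bit identifier. It knows its incident edges, whether it is a source, and the integer parameters $k$, $h\ge1$ and $\Delta\ge0$. In each synchronous round it may send $O(\log n)$ bits over each edge, and these arrive by the end of the round.

Let $\delta(x,v)$ be the distance from $x$ to $v$. Let $\delta_h(x,v)$ be the least weight of an $x$–$v$ path with at most $h$ edges.

### Previous results

For unweighted graphs, Lenzen and Peleg [7] showed that pipelined Bellman–Ford explores $h$ hops from $k$ sources in $k+h$ rounds; see also [9]. Positive integer weights can be handled by subdividing edges, but zero weights cannot. Huang, Nanongkai and Saranurak [5] handled zero weights by rounding them up and using randomized scheduling.

The main theorem of Agarwal and Ramachandran [1, Theorem 1.1] gives the following deterministic bounds for distances at most $\Delta$:

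1. $h$-hop shortest paths from $k$ sources in $2\sqrt{\Delta kh}+k+h$ rounds;
2. all-pairs shortest paths (APSP) in $2n\sqrt\Delta+2n$ rounds;
3. shortest paths from $k$ sources in $2\sqrt{\Delta kn}+n+k$ rounds.

Their algorithm keeps a list with several entries per source. It attaches counters to messages, uses special insertion and eviction rules, and times each message by its position in the list. The analysis consists of fourteen lemmas, observations and corollaries, with two more in an appendix. Its central step bounds the length of a list by inductively reassigning distance values to the entries. I know of no simpler earlier proof.

Later APSP bounds include $\tilde O(n\Delta^{1/3})$ deterministic rounds [2], which builds on this theorem, $\tilde O(n^{4/3})$ deterministic rounds [3], and $\tilde O(n)$ randomized rounds [4]. None of these implies the theorem.

### The theorem

**Theorem.** There is a deterministic algorithm that runs in at most $2\sqrt{\Delta kh}+k+h$ rounds. In each round a node sends at most one $O(\log n)$-bit message, the same on all its outgoing edges. At the end, every node $v$ has an estimate $\hat d(x,v)\ge\delta(x,v)$ for every source $x$, and the following hold.

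* **(a)** If $\delta_h(x,v)\le\Delta$, then $\hat d(x,v)\le\delta_h(x,v)$.
* **(b)** Suppose that $\delta(x,v)\le\Delta$ and some shortest $x$–$v$ path has at most $h$ edges. Then $\hat d(x,v)=\delta(x,v)$, and $v$ knows the least number of edges on a shortest $x$–$v$ path. If $v\ne x$, it also knows its predecessor of smallest identifier among shortest paths with that many edges. These predecessors form a tree rooted at $x$.

Taking $h=n$ gives statement 3, and taking $h=k=n$ gives statement 2. Both come with the trees and the tie-breaking rule of [1].

Statement 1 has two readings in [1].

* Table 1 of [1] describes $h$ as the "maximum number of hops in a shortest path", and the correctness proof (Lemma 3.13 there) uses the fact that prefixes of the path are shortest paths. Under this reading, statement 1 is part (b). The resulting distance guarantee is called *$h$-hop accuracy* in [4].
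* The introduction of [1], read literally, asks for $\delta_h(x,v)$ even when it exceeds $\delta(x,v)$. **Under this reading statement 1 is false**: Section 4 shows that no algorithm meets the bound. For such pairs, part (a) instead gives the weight of a walk that is at least as light as every $h$-hop path.

### What is new

The new step is to index labels by their source and their **weight modulo $B$**. A node then holds at most $kB$ labels by construction. This removes the counters, the eviction rule, the timetable and the whole argument about list lengths.

The key $\gamma d+\ell$ used below comes from [1]. Lemma 1 adapts the pipelining argument of [7] and is proved in full. Some such argument is unavoidable, because the theorem with all weights zero is already the $k+h$ bound for $k$ breadth-first searches. Keeping one least value per residue class is an old device in other settings, such as Nijenhuis's algorithm for the money-changing problem [8]. The proof uses no outside result.

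## 2. The algorithm

Set
$$
B=\Big\lfloor\sqrt{\Delta h/k}\Big\rfloor+1,\qquad \gamma=\frac hB,\qquad K=\gamma\Delta+h,\qquad T=\lfloor K\rfloor+kB .
$$
Then $\gamma\Delta\le\sqrt{\Delta kh}$ and $kB\le\sqrt{\Delta kh}+k$, so
$$T\le 2\sqrt{\Delta kh}+k+h .$$

A walk from a source $x$ with weight $d$ and $\ell$ edges has the **label** $(x,d,\ell)$. The **key** of this label is $\gamma d+\ell$, and its **class** is $(x,\ d\bmod B)$.

When $u$ sends $(x,d,\ell)$ over the edge $(u,v)$, we say that $v$ receives its **extension** $(x,\ d+w(u,v),\ \ell+1)$. The following is immediate.

> $(*)$ Extension along a fixed edge permutes the $kB$ classes, and it raises all keys by the same amount, which is at least $1$.

Each node has a table with one slot per class. Initially the tables are empty, except that each source $x$ stores $(x,0,0)$.

> **In each round $1,\dots,T$, every node does the following.**
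>
> 1. Among its stored labels that it has not yet sent, if there are any, it sends one of smallest key to all out-neighbours.
> 2. It stores each received label in the slot of its class, if that slot is empty or holds a label of strictly larger key. The old label is discarded.

**Output.** For each source $x\neq v$, node $v$ takes the lexicographically least triple $(d,\ell,u)$ such that it received $(x,d,\ell)$ from $u$. It outputs $\hat d(x,v)=d$, hop count $\ell$ and predecessor $u$. If there is no such triple, then $\hat d(x,v)=\infty$. A source outputs distance $0$ and hop count $0$ for itself.

We may assume $h\le n$ and $\Delta\le n^{O(1)}$, since no path is longer or heavier. Every label describes a walk with at most $T$ edges, so it fits in $O(\log n)$ bits.

## 3. The proof

For the first lemma, let the algorithm continue beyond round $T$.

**Lemma 1.** If a label of key $\kappa$ is sent in round $t$, then $t\le\kappa+kB$.

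*Proof.* Let $N_t(v,\kappa)\le kB$ be the number of classes in which $v$ has sent a label of key at most $\kappa$ during rounds $1,\dots,t$. We show by induction on $t$ that if $v$ sends a label $Z$ of key $\kappa$ in round $t$, then
$$t\le\kappa+N_t(v,\kappa).$$
For $t=1$ this holds because $\kappa\ge0$ and the class of $Z$ is counted. Let $t\ge2$.

*Case 1: in round $t-1$, node $v$ sent a label of key $\kappa'\le\kappa$.*

The keys that $v$ sends within one class strictly decrease over time. So the class of $Z$ is counted by $N_t(v,\kappa)$ but not by $N_{t-1}(v,\kappa')$. By induction,
$$t\le \kappa'+N_{t-1}(v,\kappa')+1\le\kappa+N_t(v,\kappa).$$

*Case 2: in round $t-1$, node $v$ sent nothing, or sent a key larger than $\kappa$.*

By the sending rule,

> $(\dagger)$ at the start of round $t-1$, node $v$ had already sent every label of key at most $\kappa$ in its table.

Hence $Z$ arrived in round $t-1$. It is the extension of a label that some in-neighbour $u$ sent in that round, with key $\kappa'\le\kappa-1$.

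Consider any label of key at most $\kappa'$ that $u$ sent in rounds $1,\dots,t-1$. By $(*)$, its extension $Y$ at $v$ has key at most $\kappa$. If $Y$ arrived in round $t-1$, then $Y=Z$. If it arrived earlier, then at the start of round $t-1$ its slot held a label of key at most $\kappa$, which $v$ had already sent by $(\dagger)$. Either way, the class of $Y$ is counted by $N_t(v,\kappa)$.

Since extension permutes the classes, $N_{t-1}(u,\kappa')\le N_t(v,\kappa)$. By induction,
$$t\le \kappa'+1+N_{t-1}(u,\kappa')\le\kappa+N_t(v,\kappa).\qquad\blacksquare$$

**Lemma 2.** Let $P$ be a path from a source $x$ to $v$, with weight $D\le\Delta$ and $L\le h$ edges. By round $T$, node $v$ has sent a label $(x,d,\ell)$ with $(d,\ell)\le(D,L)$ lexicographically.

*Proof.* After round $T$, every stored label of key at most $K$ has been sent. Otherwise a label of key at most $K$ would be sent in round $T+1>K+kB$, contrary to Lemma 1.

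We claim that after round $T$, the last node of each prefix of $P$ stores a label in the class of that prefix, with key at most the key of that prefix. This holds for the empty prefix. If it holds for one prefix, the stored label has key at most $\gamma D+L\le K$, so it has been sent. The next node on $P$ received its extension, so by $(*)$ the claim holds for the next prefix.

Thus $v$ stores, and has sent, a label $(x,d,\ell)$ with
$$d\equiv D \pmod B\qquad\text{and}\qquad \gamma d+\ell\le\gamma D+L .$$
Suppose $d>D$. Then $d\ge D+B$, and $\ell\ge1$ because a walk of positive weight has an edge. This gives
$$\gamma d+\ell>\gamma D+\gamma B=\gamma D+h\ge\gamma D+L,$$
a contradiction. So $d\le D$, and if $d=D$ then $\ell\le L$. $\blacksquare$

**Proof of the theorem.** The round and message bounds were checked in Section 2. Every label describes a walk, so $\hat d\ge\delta$. Lemma 2, applied to a path attaining $\delta_h(x,v)$, gives (a).

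For (b), call a walk *optimal* if its pair (weight, number of edges) is lexicographically least among walks with the same endpoints. Optimal walks are paths, and their prefixes are optimal. By hypothesis, the optimal pair $(D,L)$ for $x$ and $v$ has $D\le\Delta$ and $L\le h$. By Lemma 2, $v$ outputs exactly $D$ and $L$.

Suppose $u$ immediately precedes $v$ on an optimal path. Lemma 2, applied to the prefix ending at $u$, shows that $u$ sends the label of that prefix. So $v$ receives $(x,D,L)$ from $u$. Conversely, any node from which $v$ receives $(x,D,L)$ immediately precedes $v$ on an optimal path. Hence $v$ outputs the smallest such predecessor.

That predecessor also satisfies the hypothesis of (b), with hop count $L-1$. So the predecessors form a tree rooted at $x$. $\blacksquare$

## 4. The literal reading of statement 1 is false

This section is not part of the proof above. It shows that (a) cannot be strengthened to $\hat d=\delta_h$. The construction is the bottleneck example sketched by Lenzen and Patt-Shamir [6, Figure 1], with weights chosen to keep $\Delta$ small.

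**Proposition.** Let $n=3m$, $k=m$, $h=m+1$ and $\Delta=6m$. Any deterministic CONGEST algorithm in which every node $v$ learns $\delta_h(x,v)$ for all sources $x$ needs $\Omega(m^2/\log m)$ rounds. This holds for directed and for undirected graphs. It holds even if edges carry messages in both directions and all finite values of $\delta$ and $\delta_h$ from the sources are at most $\Delta$.

For these parameters, $2\sqrt{\Delta kh}+k+h=O(m^{3/2})$.

*Proof.* Take a path of zero-weight edges
$$a_m\to\dots\to a_1\to b_1\to\dots\to b_m$$
and $m$ further nodes $s_1,\dots,s_m$, which are the sources. Given a matrix $X\in\{0,1\}^{m\times m}$, add for all $i,j$ an edge $s_i\to a_j$ of weight
$$w_{ij}=4m-2j+X_{ij}.$$
These weights lie in $[2m,\,4m-1]$ and strictly decrease in $j$.

The route from $s_i$ that enters the path at $a_p$ and follows it to $b_q$ has weight $w_{ip}$ and $p+q$ edges. For $q=m+1-j$, it has at most $h$ edges exactly when $p\le j$. Other routes exist only in the undirected case. They use at least two weighted edges, so they weigh at least $4m$. Therefore
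$$\delta_h(s_i,b_{m+1-j})=w_{ij}.$$

Also $\delta_h(s_i,a_j)<4m$, and in the undirected case $\delta_h(s_i,s_{i'})\le4m+2$ via $a_m$. So the promise on $\Delta$ holds.

The outputs of $b_1,\dots,b_m$ together determine $X$. The initial knowledge of these nodes does not depend on $X$, so their outputs are a function of the messages sent from $a_1$ to $b_1$. In $R$ rounds there are at most $2^{O(R\log m)}$ such message sequences, and there are $2^{m^2}$ matrices. Hence $R=\Omega(m^2/\log m)$. $\blacksquare$
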